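\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WP}{\mathit{WP}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weight polytopes and Stapledon's conjectures]{Weyl group symmetries of weight polytopes and Stapledon's conjectures}
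\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a lattice polytope with an action of a finite group, let $\varphi(t)$ be the equivariant $h^*$-series. Stapledon conjectured that $\varphi(t)$ is effective whenever it is a polynomial, and that $\varphi(1)$ is a permutation character whenever $\varphi(t)$ is effective. We disprove both conjectures. For a weight polytope of any Weyl group, we express the multiplicity of the sign character in $\varphi(1)$ as an intersection number on the toric variety of the dominant weight polytope. This number is negative for the root polytope of type $A_5$, and free joins with simplices turn this polytope into the counterexamples. Moreover, the first conjecture fails for every nontrivial finite group, while Stapledon's conjecture on the integrality of $\varphi(1)$ is true.
\end{abstract}

\maketitle

\section{Introduction}

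Let $M$ be a lattice of rank $d$ on which a finite group $G$ acts by affine automorphisms, and let $Y\subset M_\R$ be a $G$-stable lattice polytope of dimension $d$. We call $Y$ a \emph{lattice $G$-polytope}. The action on $M=M\times\{1\}$ extends to a linear action on $\tM:=M\oplus\Z$. For $g\in G$, let $Y^g$ be the rational polytope of points of $Y$ fixed by $g$. Stapledon \cite{Sta11} introduced the \emph{equivariant $h^*$-series} $\varphi_Y(t)=\sum_{i\ge0}\varphi_{Y,i}t^i$, whose value at $g$ is
\begin{equation}\label{eq-def}
\varphi_Y(g;t):=\det(1-tg\mid\tM)\sum_{m\ge0}|mY^g\cap M|\,t^m .
\end{equation}
Each $\varphi_{Y,i}$ is a virtual character of $G$, and the value of $\varphi_Y(t)$ at the identity is the usual $h^*$-polynomial of $Y$. The rational functions \eqref{eq-def} are regular at $t=1$, so there is also a class function $\varphi_Y(1)$, the equivariant version of the normalized volume.

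By a theorem of Stanley \cite{Stanley80}, the $h^*$-polynomial has nonnegative coefficients. The series $\varphi_Y(t)$ is called \emph{effective} if every $\varphi_{Y,i}$ is the character of a representation. An effective series is a polynomial, because $\varphi_{Y,i}$ has dimension zero for $i>d$. The converse is known as the \emph{effectiveness conjecture}.

\begin{conjecture}[{\cite[Conjecture 12.1]{Sta11}}]\label{conj-eff}
If $\varphi_Y(t)$ is a polynomial, then it is effective.
\end{conjecture}

The next conjecture is modelled on Stembridge's theorem \cite{Ste94} that the cohomology of the toric variety associated with Weyl chambers is a permutation representation of the Weyl group.

\begin{conjecture}[{\cite[Conjecture 12.2]{Sta11}}]\label{conj-perm}
If $\varphi_Y(t)$ is effective, then $\varphi_Y(1)$ is a permutation character.
\end{conjecture}

The purpose of this paper is to show that neither conjecture holds.

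\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item\label{main-1} There is a lattice $S_6$-polytope $Y$ such that $\varphi_Y(t)$ is a polynomial and the sign character has negative multiplicity in $\varphi_Y(1)$. In particular, $\varphi_Y(t)$ is not effective.
\item\label{main-2} There is a lattice $(S_6\times C_7)$-polytope $Y'$ such that $\varphi_{Y'}(t)$ is effective and no positive multiple of $\varphi_{Y'}(1)$ is a permutation character.
\end{enumerate}
In both cases the action is faithful and fixes a vertex, so it is linear for a suitable choice of origin.
\end{theorem}

Stapledon proved that $\varphi_Y(t)$ is effective if the toric variety of $Y$ has an invariant nondegenerate hypersurface \cite{Sta11}, or if $Y$ has an invariant lattice triangulation \cite{Sta23}. The original form of Conjecture \ref{conj-eff} also predicted that effectiveness implies the existence of such a hypersurface. Santos and Stapledon refuted that part by an example with effective series, see \cite{EKS}. Both conjectures above were verified for permutohedra in \cite{ASV}, and further families are treated in \cite{EKS,CHK,CK}. Clarke, Higashitani and K\"olbl \cite{CHK} showed that Conjecture \ref{conj-eff} cannot be extended to rational polytopes, but their examples are not lattice polytopes. Recently, Gui, Qin, Shen and Xiong \cite{GQSX} proved that a finite group of symmetries of a smooth projective fan acts on the cohomology of the toric variety by a permutation representation. Together with \cite[section 8]{Sta11}, this gives Conjecture \ref{conj-perm} for smooth Fano polytopes. To our knowledge, both conjectures were open in general.

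We use an idea of Gui, Hu and Liu \cite{GHL}. Let $W$ be a Weyl group of rank $r$, let $\WP=\Conv(W\lambda)$ be a weight polytope, and let $P$ be its intersection with the closed dominant chamber. They recover the $W$-invariant cohomology of the toric variety of $\WP$ from the fundamental region $P$. For strongly dominant $\lambda$ this region is a combinatorial cube, and each pair of opposite facets gives one relation of its cohomology ring
\begin{equation}\label{eq-ring}
R:=\Q[\varpi_1,\dots,\varpi_r]/(\alpha_1\varpi_1,\dots,\alpha_r\varpi_r).
\end{equation}
Here the fundamental weights $\varpi_i$ are the variables, and every weight, in particular every simple root $\alpha_i$, is read as a linear form in them. Let $\int$ be the linear functional on the degree $r$ part of $R$ with $\int\varpi_1\cdots\varpi_r=1$. We carry out the same passage to the fundamental region for lattice points, and obtain the following type uniform formulas.

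\begin{theorem}\label{thm-formula}
Let $\lambda$ be a dominant integral weight such that $\WP$ has dimension $r$, and regard $\WP$ as a lattice $W$-polytope for the weight lattice. For $J\subseteq[r]$, let $P_J$ be the face of $P$ on which $\alpha_j^\vee$ vanishes for all $j\in J$. Then
\begin{equation}\label{eq-graded}
\begin{aligned}
(\varphi_{\WP}(t),\mathbf 1)_W&=\sum_{J\subseteq[r]}t^{|J|}h^*(P_J;t),\\
(\varphi_{\WP}(t),\sgn)_W&=\sum_{J\subseteq[r]}(-1)^{|J|}h^*(P_J;t),
\end{aligned}
\end{equation}
where $h^*(P_J;t)$ is $(1-t)^{\dim P_J+1}$ times the Ehrhart series of $P_J$. Moreover,
\begin{equation}\label{eq-ungraded}
(\varphi_{\WP}(1),\mathbf 1)_W=\int\prod_{i=1}^r(\lambda+\varpi_i),\qquad
(\varphi_{\WP}(1),\sgn)_W=\int\prod_{i=1}^r(\lambda-\varpi_i).
\end{equation}
\end{theorem}

If $\lambda$ is strongly dominant, then the classes $\lambda-\varpi_i$ are nef and the last integral is nonnegative. This can fail on the walls: for the highest root in type $A_5$, the integral equals $-1/6$. We then take two free joins. The first removes the poles of the series. The second makes the series effective, and leaves its values on the nontrivial cosets of $S_6$ in $S_6\times C_7$ unchanged.

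\begin{remark}
\leavevmode
\begin{enumerate}
\item The relations in \eqref{eq-ring} go back to Klyachko \cite{Kly}. The alternating sum of volumes behind \eqref{eq-ungraded} is an analog of Kouchnirenko's Newton number \cite{Kou}. Our computation with exterior powers parallels Lehrer's \cite{Leh} for the cohomology of the toric variety.
\item Conjectures 12.3 and 12.4 of \cite{Sta11} are companions of the two above. Clarke and K\"olbl \cite{CK} disproved the latter, which concerns the occurrence of the trivial character. The former says that the values of $\varphi_Y(1)$ are nonnegative integers, and we prove it in Theorem \ref{thm-int}.
\end{enumerate}
\end{remark}

The negative multiplicity at $t=1$ is what we need for Conjecture \ref{conj-perm}. To violate Conjecture \ref{conj-eff} alone, a negative multiplicity in a single degree suffices, and the first join already produces one for every nontrivial finite group. This is shown in Section \ref{sec-gen}, which also contains explicit counterexamples of dimensions $6$ and $8$.

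\section{Preliminaries}

\subsection{Notations}

We use the following notation throughout.

$[r]$: The set $\{1,\dots,r\}$.

$e$, $C_p$, $\mathbf 1$: The identity of a group, the cyclic group of order $p$, and the trivial character.

$(\cdot,\cdot)_G$: The inner product of class functions, applied to series coefficientwise.

$E$: The $r$-dimensional real space spanned by a reduced crystallographic root system, with Weyl group $W$ and sign character $\sgn=\det$.

$\alpha_i$, $\alpha_i^\vee$, $\varpi_i$, $\varpi_i^\vee$: The simple roots and coroots, and the fundamental weights and coweights. The pairing of $E$ with its dual is $\langle\cdot,\cdot\rangle$.

$W_J$: The subgroup generated by the simple reflections $s_j$, $j\in J$.

\subsection{Equivariant \texorpdfstring{$h^*$}{h*}-series}

We place a lattice $G$-polytope at height one. Thus the data are a lattice $\tM$ of rank $d+1$ with a linear $G$-action, an invariant surjection $\hgt\colon\tM\to\Z$, and a $G$-stable lattice polytope $Y$ which affinely spans the hyperplane $\hgt=1$. For a rational polytope $F$ of dimension $k\ge0$ in this hyperplane, put
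\[
\Ehr(F;t):=\sum_{u\in\tM\cap\cone(F)}t^{\hgt u},\qquad h^*(F;t):=(1-t)^{k+1}\Ehr(F;t).
\]
Then $\varphi_Y(g;t)=\det(1-tg\mid\tM)\Ehr(Y^g;t)$. We need three standard facts, see \cite[Chapters 3 and 4]{BR}.
\begin{enumerate}
\item[(E1)] If $qF$ is a lattice polytope, then $(1-t^q)^{k+1}\Ehr(F;t)$ is a polynomial.
\item[(E2)] The degree of the rational function $\Ehr(F;t)$ is minus the least height of a lattice point in the relative interior of $\cone(F)$. This follows from Ehrhart--Macdonald reciprocity.
\item[(E3)] The number $\Vol(F):=h^*(F;1)$ is the normalized volume of the pyramid $\Conv(0,F)$ for the lattice induced on its span. If the affine span of $F$ contains a lattice point, it is also the normalized volume of $F$.
\end{enumerate}

For $g\in G$, let $\pi_g$ be the average of the elements of $\langle g\rangle$ acting on $\tM_\R$. It is a projection onto the fixed space of $g$, and $Y^g=\pi_g(Y)$ by convexity. The barycenter of the vertices of $Y$ is an interior point fixed by $g$. Hence the fixed space has dimension $\dim Y^g+1$, and the relative interior of $Y^g$ lies in that of $Y$.

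\begin{lemma}\label{lem-basic}
Let $Y$ be a lattice $G$-polytope of dimension $d$, let $q$ be the exponent of $G$, and let $g\in G$.
\begin{enumerate}
\item\label{basic-1} $(1+t+\dots+t^{q-1})^{d+1}\varphi_Y(g;t)$ is a polynomial.
\item\label{basic-2} $\deg\varphi_Y(g;t)\le\deg h^*(Y;t)$.
\item\label{basic-3} $\varphi_Y(g;1)=\det(1-g\mid\tM/\tM^g)\Vol(Y^g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi_Y(g;t)=\det(1-tg\mid\tM/\tM^g)\,h^*(Y^g;t)$. This gives \eqref{basic-3}. It also gives \eqref{basic-1} by (E1), since $q\pi_g(Y)$ is a lattice polytope. Finally, (E2) implies $\deg\Ehr(Y^g;t)\le\deg\Ehr(Y;t)$, and $\det(1-tg\mid\tM)$ has degree $d+1$ for every $g$. This proves \eqref{basic-2}.
\end{proof}

\subsection{Free joins and simplices}

Let $Y_1$ and $Y_2$ be lattice $G$-polytopes with lattices $\tM_1$ and $\tM_2$. Equip $\tM_1\oplus\tM_2$ with the sum of the two heights. The \emph{free join} $Y_1*Y_2$ is the convex hull of $Y_1\times\{0\}$ and $\{0\}\times Y_2$. It is a lattice $G$-polytope of dimension $\dim Y_1+\dim Y_2+1$. The following lemma is known, see \cite{HT,Sta11,Sta23}.

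\begin{lemma}\label{lem-join}
\leavevmode
\begin{enumerate}
\item\label{join-1} $\varphi_{Y_1*Y_2}(t)=\varphi_{Y_1}(t)\varphi_{Y_2}(t)$.
\item\label{join-2} Let $\Omega$ be a finite nonempty $G$-set, and let $\tM\subset\R^\Omega$ be a $G$-stable lattice containing $\Z^\Omega$ on which the coordinate sum $\hgt$ is integral. Let $\Delta$ be the convex hull of the standard basis. Then $\varphi_{\Delta,j}$ is the permutation character of the set of points of height $j$ in $\tM\cap[0,1)^\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone over $(Y_1*Y_2)^g$ is the product of the cones over $Y_1^g$ and $Y_2^g$, and the determinant is multiplicative. This proves \eqref{join-1}.

A lattice point of $\cone(\Delta)$ is uniquely the sum of a point of $\tM\cap[0,1)^\Omega$ and a point of $\Z_{\ge0}^\Omega$. It is fixed by $g$ exactly when both summands are. The fixed points in $\Z_{\ge0}^\Omega$ have generating function $\prod_c(1-t^{|c|})^{-1}$, where $c$ runs over the cycles of $g$ on $\Omega$. This is the inverse of $\det(1-tg\mid\tM)$, and \eqref{join-2} follows.
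\end{proof}

For $q,N\ge1$, let $\Delta_{q,N}$ be the simplex spanned by the standard basis of $\R^{qN}$, with the lattice $\Z^{qN}+\Z\cdot\frac1q(1,\dots,1)$ and the trivial action. By Lemma \ref{lem-join}\eqref{join-2},
\begin{equation}\label{eq-simplex}
\varphi_{\Delta_{q,N}}(t)=1+t^N+\dots+t^{(q-1)N}.
\end{equation}

\subsection{Cohomology rings of dominant weight polytopes}\label{sec-coh}

A dominant point $p$ belongs to $\Conv(W\lambda)$, for dominant $\lambda$, exactly when $\lambda-p$ is a nonnegative combination of simple roots. That is,
\begin{equation}\label{eq-ineq}
P=\{p\in E\mid\langle p,-\alpha_i^\vee\rangle\le0\text{ and }\langle p,\varpi_i^\vee\rangle\le\langle\lambda,\varpi_i^\vee\rangle\text{ for all }i\in[r]\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3 and section 2.3]{GHL}; see also \cite{AZ,BGH}}]\label{thm-GHL}
If $\lambda$ is strongly dominant, then the outer normal fan of $P$ consists of the cones generated by $\{-\alpha_j^\vee\mid j\in J\}\cup\{\varpi_k^\vee\mid k\in K\}$ for disjoint $J,K\subseteq[r]$. The rational cohomology ring of its toric variety $X$ is the quotient of $\Q[x_1,\dots,x_r,y_1,\dots,y_r]$ by the relations
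\[
x_iy_i=0,\qquad x_i=\sum_{j=1}^r\langle\alpha_i,\alpha_j^\vee\rangle y_j\qquad(i\in[r]).
\]
\end{theorem}

We take the weight lattice as the character lattice of $X$. The root lattice is used in \cite{GHL}, and the change only rescales the generators. In our normalization, $y_i$ is the class of the divisor of the ray $-\alpha_i^\vee$. The class $x_i$ is $c_i$ times that of the divisor of the ray $\varpi_i^\vee$, where $c_i>0$ is such that $c_i\varpi_i^\vee$ is primitive in the coroot lattice. Setting $y_i=\varpi_i$ and $x_i=\alpha_i$ identifies $H^*(X;\Q)$ with $R$.

\section{Proof of Main Theorems}

\subsection{Proof of Theorem \ref{thm-formula}}

We first determine the contribution of one orbit of lattice points.

\begin{lemma}\label{lem-ext}
Let $D(t)$ be the class function $w\mapsto\det(1-tw\mid E)$. For $I\subseteq[r]$,
\[
(D(t),\mathbf 1)_{W_I}=(1-t)^{r-|I|},\qquad(D(t),\sgn)_{W_I}=(-t)^{|I|}(1-t)^{r-|I|}.
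\]
\end{lemma}

\begin{proof}
We have $D(t)=\sum_k(-t)^k\bigwedge^kE$. Let $\iota_i$ be contraction with $\alpha_i^\vee$, so that $s_i\omega=\omega-\alpha_i\wedge\iota_i\omega$ for $\omega\in\bigwedge E$. If $s_i\omega=\omega$, then applying $\iota_i$ to $\alpha_i\wedge\iota_i\omega=0$ gives $\iota_i\omega=0$. Hence the $W_I$-invariants in $\bigwedge E$ form the exterior algebra of $\bigcap_{i\in I}\ker\alpha_i^\vee$, a space of dimension $r-|I|$. This proves the first formula. Since $\bigwedge^kE\otimes\sgn\cong\bigwedge^{r-k}E$, the sign character of $W_I$ occurs $\binom{r-|I|}{r-k}$ times in $\bigwedge^kE$. This proves the second.
\end{proof}

For $I\subseteq[r]$, let $a_I(m)$ be the number of integral weights $\mu\in mP$ with $\{i\mid\langle\mu,\alpha_i^\vee\rangle=0\}=I$, and put $A_I(t):=\sum_ma_I(m)t^m$. The stabilizer of such a weight is $W_I$, and every $W$-orbit in $m\WP$ meets $mP$ exactly once. Therefore
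\[
\varphi_{\WP}(t)=(1-t)D(t)\sum_{I\subseteq[r]}A_I(t)\Ind_{W_I}^W\mathbf 1 .
\]
Frobenius reciprocity and Lemma \ref{lem-ext} give
\begin{equation}\label{eq-open}
\begin{aligned}
(\varphi_{\WP}(t),\mathbf 1)_W&=\sum_I(1-t)^{r+1-|I|}A_I(t),\\
(\varphi_{\WP}(t),\sgn)_W&=\sum_I(-t)^{|I|}(1-t)^{r+1-|I|}A_I(t).
\end{aligned}
\end{equation}
The origin is the barycenter of $W\lambda$, so it is interior to $\WP$. Thus $\dim P_J=r-|J|$. We also have $\Ehr(P_J;t)=\sum_{I\supseteq J}A_I(t)$. By the binomial theorem, for any $z$,
\[
\sum_Jz^{|J|}h^*(P_J;t)=\sum_I(z+1-t)^{|I|}(1-t)^{r+1-|I|}A_I(t).
\]
Taking $z=t$ and $z=-1$ and comparing with \eqref{eq-open}, we obtain \eqref{eq-graded}.

\begin{lemma}\label{lem-vol}
For $J\subseteq[r]$, we have $\Vol(P_J)=\int\lambda^{r-|J|}\prod_{j\in J}\varpi_j$.
\end{lemma}

\begin{proof}
As $0\in P_J$, the left-hand side is the normalized volume of $P_J$ by (E3).

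Suppose first that $\lambda$ is a strongly dominant rational weight. By \eqref{eq-ineq}, the ample $\Q$-divisor on $X$ defined by $P$ has class $\sum_i\langle\lambda,\varpi_i^\vee\rangle x_i=\lambda$. The vectors $-\alpha_i^\vee$ form a basis of the coroot lattice. Hence $\prod_{j\in J}y_j$ is the class of the orbit closure corresponding to $P_J$. In particular, $y_1\cdots y_r$ is the class of a point, and $\int$ is integration over $X$. The degree of an ample divisor on an orbit closure is the normalized volume of the corresponding face \cite[section 5.3]{Ful}. This proves the formula in this case.

In general, apply this to $\lambda+\epsilon\sum_i\varpi_i$ for rational $\epsilon>0$. By \eqref{eq-ineq}, the corresponding faces decrease to $P_J$ inside the subspace $\bigcap_{j\in J}\ker\alpha_j^\vee$ as $\epsilon\to0$. Both sides of the formula pass to the limit.
\end{proof}

Setting $t=1$ in \eqref{eq-graded} and using Lemma \ref{lem-vol}, we find that the two multiplicities are
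\[
\sum_J(\pm1)^{|J|}\int\lambda^{r-|J|}\prod_{j\in J}\varpi_j=\int\prod_{i=1}^r(\lambda\pm\varpi_i).
\]
This finishes the proof of Theorem \ref{thm-formula}.

\subsection{The root polytope of type \texorpdfstring{$A_5$}{A5}}

Let $W=S_6$ and let $\lambda=\varpi_1+\varpi_5$ be the highest root. Write $Y_0$ for $\WP$, the convex hull of the $30$ roots, taken with the weight lattice.

\begin{proposition}\label{prop-neg}
$(\varphi_{Y_0}(1),\sgn)_{S_6}=-1/6$.
\end{proposition}

\begin{proof}
In $R$ we have $x_iy_i=0$ and $x_i=2y_i-y_{i-1}-y_{i+1}$, where $y_0=y_6=0$. By Theorem \ref{thm-formula}, we have to integrate
\[
\Pi:=\prod_{i=1}^5(\lambda-y_i)=y_1y_5(\lambda-y_2)(\lambda-y_3)(\lambda-y_4).
\]
Modulo the annihilator of $y_1y_5$ we have $x_1\equiv x_5\equiv0$. So $y_1\equiv y_2/2$, $y_5\equiv y_4/2$ and $\lambda\equiv(y_2+y_4)/2$. It follows that
\[
(\lambda-y_2)(\lambda-y_4)\equiv-\tfrac14(y_2-y_4)^2,\qquad\lambda-y_3\equiv-\tfrac12x_3,
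\]
and hence $\Pi=\frac18y_1y_5x_3(y_2-y_4)^2$.

Modulo the annihilator of $y_1y_5x_3$ we have in addition $y_3\equiv0$. Then $0=x_2y_2\equiv\frac32y_2^2$, and likewise $y_4^2\equiv0$. Therefore $\Pi=-\frac14y_1y_2y_4y_5x_3$.

Finally, modulo the annihilator of $y_1y_2y_4y_5$ we have $x_1\equiv x_2\equiv x_4\equiv x_5\equiv0$. Thus $y_2\equiv y_4\equiv\frac23y_3$ and $x_3\equiv\frac23y_3$. We conclude that $\Pi=-\frac16y_1y_2y_3y_4y_5$.
\end{proof}

\begin{remark}
Here is an independent check. Let $w\in S_6$ have $k$ cycles, of lengths $c_1,\dots,c_k$. The weights fixed by $w$ form the lattice $\Z^k/\Z(1,\dots,1)$, and $Y_0^w$ is the convex hull of the vectors $\mathbf e_i/c_i-\mathbf e_j/c_j$. These generate a lattice of covolume $6/\prod_ic_i$. For that lattice, $Y_0^w$ is the root polytope of type $A_{k-1}$, which has normalized volume $\binom{2k-2}{k-1}$, see \cite{ABHPS}. The determinant in Lemma \ref{lem-basic}\eqref{basic-3} is $\prod_ic_i$. Hence $\varphi_{Y_0}(w;1)=6\binom{2k-2}{k-1}$. Counting permutations by their number of cycles, we get
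\[
\frac6{720}\,(252-15\cdot70+85\cdot20-225\cdot6+274\cdot2-120)=-\frac16 .
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm-main}}

We modify $Y_0$ by two joins. The first one removes the poles.

\begin{proposition}\label{prop-poly}
Let $Y$ be a lattice $G$-polytope of dimension $d$, let $q$ be the exponent of $G$, and let $N\ge1$ be prime to $q$. Let $S$ be the free join of $d+1$ copies of $\Delta_{q,N}$. Then $\varphi_{Y*S}(t)$ is a polynomial, and
\[
\varphi_{Y*S}(t)\equiv\varphi_Y(t)\pmod{t^N},\qquad\varphi_{Y*S}(1)=q^{d+1}\varphi_Y(1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-join}\eqref{join-1} and Eq.~\eqref{eq-simplex},
\[
\varphi_{Y*S}(t)=(1+t^N+\dots+t^{(q-1)N})^{d+1}\varphi_Y(t).
\]
This gives the two displayed assertions. If $\zeta\ne1$ is a $q$-th root of unity, then $\zeta^N\ne1$. Hence $1+t+\dots+t^{q-1}$ divides $1+t^N+\dots+t^{(q-1)N}$, and the product is a polynomial by Lemma \ref{lem-basic}\eqref{basic-1}.
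\end{proof}

The second join makes a polynomial series effective for a larger group.

\begin{proposition}\label{prop-eff}
Let $Y$ be a lattice $G$-polytope such that $\varphi_Y(t)$ is a polynomial. Put $n:=|G|$ and $s:=\deg h^*(Y;t)$. Let $p$ be a prime with $p\nmid n$ and $(p-2)n\ge s$, and let $\Gamma:=G\times C_p$ act on $Y$ through $G$. Then there is a lattice simplex $Q$ with a faithful $\Gamma$-action such that
\begin{enumerate}
\item\label{eff-1} $\varphi_{Y*Q}((g,z);t)=\varphi_Y(g;t)$ for all $g\in G$ and $e\ne z\in C_p$;
\item\label{eff-2} $\varphi_{Y*Q}(t)$ is effective.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the subsets $\{h\}\times C_p$ of $\Gamma$ \emph{blocks}. Let $N$ be a large integer prime to $p$. Let $\Lambda\subset\frac1N\Z^\Gamma$ be the lattice of vectors whose coordinate sum on each block is an integer. Let $Q$ be the simplex spanned by the standard basis of $\R^\Gamma$, with the lattice $\Lambda$ and the action of $\Gamma$ by left translation. By Lemma \ref{lem-join}\eqref{join-2}, $\beta_j:=\varphi_{Q,j}$ is the permutation character of the points of height $j$ in $B:=\Lambda\cap[0,1)^\Gamma$.

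A point of $B$ is a choice, for each of the $n$ blocks, of an element of
\[
B':=\Bigl\{v\in\bigl\{0,\tfrac1N,\dots,\tfrac{N-1}N\bigr\}^p\Bigm|v_1+\dots+v_p\in\Z\Bigr\}.
\]
The set $B'$ has $N^{p-1}$ elements, and its nonzero elements have heights between $1$ and $p-1$. Hence $\beta_j=0$ unless $0\le j\le\ell:=(p-1)n$. We estimate the values of $\beta_j$ in terms of
\[
\mu(j):=(p-1)\min(j,n).
\]
Below, $c$, $c'$ and $C$ are positive constants independent of $N$.

First consider the identity. For $1\le i\le p-1$, the hypersimplex $\{v\in[0,1]^p\mid\sum_kv_k=i\}$ is a lattice polytope of dimension $p-1$. Counting the points of $\frac1N\Z^p$ in its relative interior shows that $B'$ has at least $c'N^{p-1}$ elements of height $i$ for large $N$. Every $j$ with $1\le j\le\ell$ is a sum of $\min(j,n)$ integers between $1$ and $p-1$. Therefore
\begin{equation}\label{eq-lower}
\beta_j(e)\ge cN^{\mu(j)}\qquad(1\le j\le\ell).
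\end{equation}

Next let $\gamma=(g,z)$ with $z\ne e$. Since $p\nmid n$, the group $\langle\gamma\rangle$ contains $C_p$. A point of $B$ fixed by $\gamma$ thus has a constant value $a/N$ on each block, where $0\le a<N$ and $pa/N\in\Z$. As $N$ is prime to $p$, this forces $a=0$. Hence $\varphi_Q(\gamma;t)=1$, and \eqref{eff-1} follows from Lemma \ref{lem-join}\eqref{join-1}.

Finally let $\gamma=(g,e)$ with $g\ne e$. A point of height $j$ is nonzero on at most $\min(j,n)$ blocks. If it is fixed by $\gamma$, then these blocks form a union of $\langle g\rangle$-orbits, each of size at least two. The point is determined by this set of blocks and by its restriction to one block in each orbit. Together with the previous paragraph, this shows that
\begin{equation}\label{eq-upper}
0\le\beta_j(\gamma)\le2^nN^{\mu(j)/2}\qquad(j\ge0,\ e\ne\gamma\in\Gamma).
\end{equation}

We now prove \eqref{eff-2}. By Lemma \ref{lem-basic}\eqref{basic-2}, $\varphi_{Y,i}=0$ for $i>s$. So the coefficients of $\varphi_{Y*Q}(t)$ are the virtual characters
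\[
\psi_j:=\sum_{i=0}^s\varphi_{Y,i}\,\beta_{j-i}.
\]
We have $\psi_0=\mathbf 1$, and $\psi_j=0$ for $j>\ell+s$. Let $1\le j\le\ell+s$. The integers $\varphi_{Y,i}(e)$ are the coefficients of $h^*(Y;t)$. They are nonnegative by \cite{Stanley80}, and positive for $i=0$ and $i=s$. If $j\le\ell$, then $\psi_j(e)\ge\beta_j(e)$. If $j>\ell$, then $\psi_j(e)\ge\beta_{j-s}(e)$. In this case $n\le j-s\le\ell$ by the hypothesis on $p$, and so $\mu(j-s)=\mu(j)$. In both cases \eqref{eq-lower} gives $\psi_j(e)\ge cN^{\mu(j)}$.

On the other hand, $\mu$ is nondecreasing, so \eqref{eq-upper} gives $|\psi_j(\gamma)|\le CN^{\mu(j)/2}$ for $\gamma\ne e$. For every irreducible character $\chi$ of $\Gamma$, the integer $(\psi_j,\chi)_\Gamma$ therefore satisfies
\[
(\psi_j,\chi)_\Gamma\ge\frac{\chi(e)}{|\Gamma|}\left(cN^{\mu(j)}-|\Gamma|\,CN^{\mu(j)/2}\right).
\]
Since $\mu(j)>0$, this is positive for large $N$. Only finitely many $j$ occur, so one choice of $N$ works for all of them.
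\end{proof}

Apply Proposition \ref{prop-poly} to $Y_0$, with $d=5$, $q=60$ and $N=1$. We get a lattice $S_6$-polytope $Y:=Y_0*S$ of dimension $365$ whose series is a polynomial. By Proposition \ref{prop-neg},
\begin{equation}\label{eq-neg}
(\varphi_Y(1),\sgn)_{S_6}=-60^6/6<0.
\end{equation}
This proves Theorem \ref{thm-main}\eqref{main-1}.

For this $Y$ we have $n=720$ and $s\le365$, so Proposition \ref{prop-eff} applies with $p=7$. The lattice $(S_6\times C_7)$-polytope $Y':=Y*Q$ has an effective series. Suppose that $m\varphi_{Y'}(1)$ is the permutation character of a finite set $Z$, where $m>0$. Let $z$ generate $C_7$. For every $w\in S_6$, the element $(w,z)$ generates $\langle w\rangle\times C_7$. Hence
\[
\bigl|(Z^{C_7})^w\bigr|=\bigl|Z^{(w,z)}\bigr|=m\,\varphi_{Y'}((w,z);1)=m\,\varphi_Y(w;1).
\]
Thus $m\varphi_Y(1)$ is the permutation character of the $S_6$-set $Z^{C_7}$, which contradicts \eqref{eq-neg}. This proves Theorem \ref{thm-main}\eqref{main-2}.

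The actions on $Y$ and $Y'$ are faithful because those on $Y_0$ and $Q$ are, and they fix the vertices of $S$. This finishes the proof of Theorem \ref{thm-main}.

\section{Arbitrary finite groups}\label{sec-gen}

Proposition \ref{prop-poly} preserves any prescribed number of initial coefficients of the series. As a consequence, no hypothesis on the abstract group can rescue Conjecture \ref{conj-eff}.

\begin{theorem}\label{thm-all}
For every nontrivial finite group $G$, there is a lattice polytope with a faithful $G$-action whose equivariant $h^*$-series is a polynomial but is not effective.
\end{theorem}

\begin{proof}
Let $\Delta\subset\R^G$ be the standard unimodular simplex with the regular action. Put $Y:=\Delta\times[0,1]$, with the trivial action on the second factor. Let $g\in G$ have order $k>1$, and put $c:=|G|/k$. Then $\dim Y^g=c$ and $\det(1-tg\mid\tM)=(1-t^k)^c(1-t)$.

The dilate $mY^g$ contains lattice points only if $k$ divides $m$. So $\Ehr(Y^g;t)$ is a function of $t^k$. By (E3) it has a pole of order $c+1$ at $t=1$, and hence at every $k$-th root of unity. Therefore $\varphi_Y(g;t)$ has a pole at each primitive $k$-th root of unity.

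It follows that $\varphi_{Y,i}\ne0$ for some $i>\dim Y$. This virtual character has dimension zero, so it is not the character of a representation. Now apply Proposition \ref{prop-poly} with $N>i$.
\end{proof}

\begin{example}
Let the generator $g$ of $C_2$ act on the unit square by $(a,b)\mapsto(1-a,b)$. The fixed segment has Ehrhart series $(1+t^2)/(1-t^2)^2$. So the series of the square has the values $1+t$ at $e$ and $(1+t^2)/(1+t)$ at $g$. Joining with $\Delta_{2,3}$ multiplies both by $1+t^3$. If $\varepsilon$ is the nontrivial character, the $8$-dimensional polytope $Y=[0,1]^2*\Delta_{2,3}$ has
\[
\varphi_Y(t)=\mathbf 1+\varepsilon\,t+(\mathbf 1-\varepsilon)\,t^2+\varepsilon\,t^3+\mathbf 1\,t^4 .
\]
\end{example}

\begin{example}
Let $G=C_2^3$ act on $[0,1]^3$ by the reflections $a_i\mapsto1-a_i$. If $g$ is a product of $k\ge1$ of them, then the $m$-th dilate of the cube has $(m+1)^{3-k}$ fixed lattice points for even $m$, and none for odd $m$. Let $Y$ be the free join of the cube with the square $\Conv(\pm\mathbf e_1,\pm\mathbf e_2)$, which has $h^*$-polynomial $(1+t)^2$ and is given the trivial action. Then $\dim Y=6$, and we get the following values.
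\[
\begin{array}{c|l}
k&\varphi_Y(g;t)\\ \hline
0&1+6t+10t^2+6t^3+t^4\\
1&1+6t^2+t^4\\
2&1+2t+2t^2+2t^3+t^4\\
3&1+4t+6t^2+4t^3+t^4
\end{array}
\]
The sign character has multiplicity $(10-3\cdot6+3\cdot2-6)/8=-1$ in $\varphi_{Y,2}$, although the restriction of $\varphi_Y(t)$ to every cyclic subgroup is effective.
\end{example}

Proposition \ref{prop-neg} shows that $\varphi_Y(1)$ need not even be a virtual character. Nevertheless its values are integers, as predicted in \cite[Conjecture 12.3]{Sta11}.

\begin{theorem}\label{thm-int}
For every lattice $G$-polytope $Y$ and every $g\in G$, the number $\varphi_Y(g;1)$ is a positive integer.
\end{theorem}

\begin{proof}
The lattice $L:=\pi_g(\tM)$ contains $\tM^g$ with finite index $a$. The pyramid $\Conv(0,Y^g)=\pi_g(\Conv(0,Y))$ has its vertices in $L$. By (E3), its normalized volume for $L$ is $a\Vol(Y^g)$, and this is a positive integer.

The eigenvalues of $g$ on $\tM/\tM^g$ are roots of unity different from $1$, and the nonreal ones occur in conjugate pairs. Hence $\det(1-g\mid\tM/\tM^g)$ is positive, and equals the order of $\tM/(\tM^g+(1-g)\tM)$. The projection $\pi_g$ maps this group onto $L/\tM^g$. So $a$ divides the determinant, and the theorem follows from Lemma \ref{lem-basic}\eqref{basic-3}.
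\end{proof}

\begin{remark}
We have not tried to minimize the dimensions in Theorem \ref{thm-main}. If every $Y^g$ is a lattice polytope, then $\varphi_Y(t)$ is a polynomial by (E1). Our examples are not of this kind, and we do not know whether the two conjectures hold under this stronger hypothesis.
\end{remark}

\end{document}
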